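\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\QQ{\mathcal{Q}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Betti Numbers of Toric Hyperk\"ahler Varieties\\ and Diophantine Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel and Sturmfels identified the Betti numbers of a toric hyperk\"ahler
variety with the $h$-numbers of a matroid, and proposed this geometry as a tool
for characterizing the $h$-vectors of matroids. We show that no characterization
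in the style of the $g$-theorem exists in any rank $r\geq 12$. The positive
solutions of any system of Diophantine equations occur as a linear section of
the set of $h$-vectors of coloop-free matroids. In every sufficiently large
fixed rank, no algorithm decides whether a quadratic inequality holds for all
these $h$-vectors, whereas linear inequalities admit a finite test. The same
statements hold for toric hyperk\"ahler varieties and for toric quiver
varieties. The proofs rest on a classification of the cases of equality in the
Hard Lefschetz inequalities.
\end{abstract}

\section{Introduction}

The Betti numbers of projective toric orbifolds are completely known. By the
$g$-theorem \cite{BL,St2}, they are described by linear conditions together
with Macaulay's inequalities. Hausel and Sturmfels \cite{HS} showed that the
Betti numbers of a {\em toric hyperk\"ahler variety} are the $h$-numbers of a
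matroid, and that their first differences again satisfy Macaulay's inequalities
up to the middle degree. They presented this as a step towards the old problem
of characterizing the $h$-vectors of matroids \cite[Section III.3]{St1}.

Much is now known about necessary conditions. Chari \cite{Ch} proved linear
inequalities by means of ear decompositions, and Swartz \cite{Sw1} proved the
Macaulay inequalities for all coloop-free matroids. The quadratic inequalities
$h_k^2\geq h_{k-1}h_{k+1}$ were established by Huh \cite{Hu} in characteristic
zero, and in \cite{ADH,BST} in general. We prove that this list can never be
completed in an effective way, even in one fixed rank and even if we ask only
for quadratic inequalities.

Let $\HH_r\subset\N^{r+1}$ be the set of $h$-vectors of coloop-free matroids of
rank $r$. Let $\QQ_r\subseteq \HH_r$ be the set of vectors of even Betti numbers
of the $2r$-dimensional toric quiver varieties. The Betti vectors of toric
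hyperk\"ahler manifolds, and those of toric hyperk\"ahler orbifolds, form sets
that lie between these two. Our conventions are fixed in Section~\ref{series}.
Sets of {\em Macaulay type} are defined in Section~\ref{gtheorem}. They include
the sets described by the $g$-theorem, by Macaulay's theorem and by the
Kruskal--Katona theorem.

\begin{theorem}\label{main}
Let $\HH$ be any set with $\QQ_r\subseteq\HH\subseteq\HH_r$.
\begin{enumerate}
\item Consider a system of polynomial equations with integer coefficients, of
degree at most $\delta$ in $\nu$ unknowns, where $\delta,\nu\geq1$. If
$r\geq 2^{\nu\delta+2}-4$, then one can compute a linear subspace
$U\subseteq\Q^{r+1}$ and a linear map $U\to\Q^\nu$ which sends $\HH\cap U$
bijectively onto the set of solutions in positive integers.
\item For each fixed $r\geq 2^{234}$, no algorithm decides whether a given
integer quadratic form in $h_0,\ldots,h_r$ is non-negative on $\HH$.
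\item For every $r$, an algorithm decides whether a given integer linear form
in $h_0,\ldots,h_r$ is non-negative on $\HH$.
\item For $r\geq 12$, the set $\HH$ is not of Macaulay type.
\end{enumerate}
\end{theorem}

The mechanism is already visible in rank $12$. Consider the vector
\begin{equation}\label{twelve}
\begin{split}
(1,\ x+z,\ x+z+p,\ &x+z+2p,\ x+z+3p,\\
&z+4p,\ z+4p,\ z+4p,\ z+4p,\ 4p,\ 3p,\ 2p,\ p),
\end{split}
\end{equation}
which depends linearly on $x$, $z$ and $p\neq0$. We shall see that it is the
$h$-vector of a matroid if and only if $x$ and $z$ are positive integers and
$p=xz$. Thus linear conditions on Betti numbers can perform a multiplication.

In Section~\ref{series} we recall a recursion for $h$-vectors along series
classes. In Section~\ref{equal} we use it to determine when the Hard Lefschetz
map of \cite{HS} is bijective. Section~\ref{segre} is the heart of the paper.
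There we construct a linear space of dimension $2^n$ and classify all
coloop-free matroids whose $h$-vector lies in it. Their $h$-vectors turn out to
be the positive integer points of an affine Segre variety. Parts 1--3 of
Theorem~\ref{main} are deduced in Section~\ref{inequalities}, where we also treat
connected matroids and simple matroids. Section~\ref{example} works out the
example (\ref{twelve}), and Section~\ref{gtheorem} proves part 4.

The closest earlier result concerns polytopes. The preprint \cite{FA} shows that
it is undecidable whether a system of affine equations is satisfied by the flag
vector of a polytope of fixed dimension $D\geq177$. Our argument shares its
plan of reducing a universal Diophantine equation to a linear section. The
geometry is different: a matroid supplies only $r+1$ numbers, and we cannot use
convolutions of flag numbers as is done there. The study of the complexity of
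sets of face vectors was proposed by Sj\"oberg and Ziegler \cite{SZ} and by Nevo
\cite{Ne}. The model for undecidability of combinatorial inequalities is the
theorem of Hatami and Norine \cite{HN}. Part 3 of Theorem~\ref{main} is an easy
consequence of Chari's work. It is included to show that the degree in part 2 is
the smallest possible.

We do not settle Stanley's conjecture that every matroid $h$-vector is a pure
$O$-sequence; see \cite{Oh} for recent progress. That conjecture asserts a
necessary condition, and it is compatible with Theorem~\ref{main}. Note also
that membership of a single vector in $\HH_r$ is decidable, since a loopless
matroid with that $h$-vector has $r+h_1$ elements.

\section{Series classes}\label{series}

We use the matroid terminology of \cite{Ox}. The {\em $h$-polynomial} of a
matroid $M$ of rank $r$ is
\[
h(M)\;=\;\sum_{I \text{ independent}} q^{|I|}(1-q)^{r-|I|}
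\;=\;\sum_{k=0}^r h_k(M)\,q^k .
\]
It is multiplicative on direct sums, and loops and coloops do not affect it.
We identify $\Q^{r+1}$ with the space of polynomials of degree at most $r$. We
set $h_k(M)=0$ for $k<0$ and for $k>r$, and we write
\[
g_k(M)=h_k(M)-h_{k-1}(M),\qquad [s]=1+q+\cdots+q^{s-1}.
\]

Let $A:\Z^{d+r}\to\Z^d$ be surjective, let $\theta\in\Z^d$ be generic, and let
$M$ be the dual of the column matroid of $A$. The toric hyperk\"ahler variety
$Y(A,\theta)$ has complex dimension $2r$, and
$b_{2k}(Y(A,\theta))=h_k(M)$ by \cite[Corollary 1.2]{HS}. A coloop of $M$ is a
zero column of $A$, and it splits off a factor $\C^2$. As in \cite{HS}, we
assume that there are none. If $A$ is the boundary map of a connected quiver
$Q$, then $Y(A,\theta)$ is the smooth {\em toric quiver variety} $Y(Q,\theta)$,
and $M$ is the cographic matroid of $Q$. The set $\QQ_r$ is formed from the
connected quivers with neither loops nor bridges.

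The {\em series classes} of a coloop-free matroid are the parallel classes of
its dual. They partition the ground set. Two distinct elements of a series class
form a cocircuit, and a circuit cannot meet a cocircuit in exactly one element.
Hence a circuit that meets a series class contains it.

The following recursion is standard. It also underlies \cite{Sw1}.

\begin{lemma}\label{recursion}
Let $M$ be coloop-free of rank $r$, and let $S$ be a subset of a series class,
with $s=|S|\geq1$. Then $M\backslash S$ has rank $r-s+1$, the matroid $M/S$ is
coloop-free, and
\begin{equation}\label{rec}
h(M)\;=\;[s]\,h(M\backslash S)\;+\;\varepsilon\, q^s\,h(M/S),
\end{equation}
where $\varepsilon=1$ if $S$ is independent and $\varepsilon=0$ otherwise. If
$\varepsilon=0$ then $M\backslash S=M/S$. If $S$ is a whole series class, then
$M\backslash S$ is coloop-free, and the series classes of $M/S$ are the
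remaining series classes of $M$.
\end{lemma}

\begin{proof}
The set $S$ has rank one in the loopless matroid $M^*$, and it is a flat of
$M^*$ if it is a whole class. The assertions about rank, coloops and series
classes follow by duality. If $S$ is dependent, then it is a circuit which meets
no other circuit. It is then a connected component, and $M\backslash S=M/S$.

A set $I$ which does not contain $S$ is independent if and only if
$I\backslash S$ is independent. These sets contribute $[s]\,h(M\backslash S)$ to
$h(M)$, because
\[
\sum_{T\subsetneq S}q^{|T|}(1-q)^{s-1-|T|}=\frac{1-q^s}{1-q}.
\]
The independent sets that contain $S$ contribute the second term of (\ref{rec}).
\end{proof}

An {\em ear of degree $r$} is a polynomial $q^j[w_1]\cdots[w_l]$ with
$j,l\geq0$, all $w_i\geq2$, and $j+\sum(w_i-1)=r$. There are finitely many ears
of each degree. The next statement is the numerical form of Chari's
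decomposition \cite{Ch}.

\begin{lemma}\label{ears}
If $M$ is coloop-free of rank $r$, then $h(M)$ is a sum of ears of degree $r$.
Consequently $h_k(M)>0$ for $0\leq k\leq r$, and
\begin{equation}\label{chari}
h_i(M)\leq h_k(M)\qquad\text{for all integers $i\leq k$ with $i+k\leq r$.}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by induction on the size of the ground set, if we apply
(\ref{rec}) to a whole series class. Since $h_0(M)=1$, one of the ears has
$j=0$, and its $r+1$ coefficients are positive. Each ear is symmetric and
unimodal with center $(r+j)/2\geq r/2$, and therefore satisfies (\ref{chari}).
\end{proof}

We also need to compare the two minors in (\ref{rec}). Let $S$ be as in
Lemma~\ref{recursion} and independent. If $C$ is a circuit of $M/S$, then
$C\cup T$ is a circuit of $M$ for some $T\subseteq S$, and $T$ must be empty or
equal to $S$. We call $C$ {\em balanced} in the first case and {\em unbalanced}
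in the second. Every circuit of $M$ that contains $S$ arises from an unbalanced
circuit in this way.

\begin{lemma}\label{circuits}
In this situation,
\[
h(M\backslash S)\;=\;(1-q)\,h(M/S)\;+
\sum_{C \text{ unbalanced}}q^{|C|}\,h\bigl(M/(S\cup C)\bigr).
\]
\end{lemma}

\begin{proof}
We sort the independent sets $I$ of $M\backslash S$. Those for which $I\cup S$ is
independent contribute $(1-q)h(M/S)$, since $\rk(M\backslash S)=\rk(M/S)+1$.

Fix $e\in S$. The set $I\cup(S\backslash e)$ is always independent. If $I\cup S$
is dependent, it therefore contains a unique circuit. This circuit is $S\cup C$
with $C$ unbalanced, and $J=I\backslash C$ is independent in $M/(S\cup C)$.
Conversely, every such pair $(C,J)$ gives an independent set $I=C\cup J$. It
remains to note that $M/(S\cup C)$ has rank $\rk(M\backslash S)-|C|$.
\end{proof}

\section{Equality in the Hard Lefschetz Theorem}\label{equal}

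The generalized lower bound theorem \cite{MN} describes the simplicial
polytopes with $g_k=0$. Here is its counterpart for matroids. Swartz \cite{Sw2}
found that series classes also govern equality in a different family of bounds
for $h$-numbers.

\begin{theorem}\label{glbt}
Let $M$ be a coloop-free matroid of rank $r$, and let $1\leq k\leq r/2$. Then
$h_{k-1}(M)=h_k(M)$ if and only if $M$ has a series class with at least $r-k+2$
elements.
\end{theorem}

\begin{proof}
Let $S$ be a series class, $s=|S|$ and $L=M\backslash S$. Then $L$ is
coloop-free of rank $r-s+1$. Multiplying (\ref{rec}) by $1-q$ gives
\begin{equation}\label{grec}
g_k(M)\;=\;\bigl(h_k(L)-h_{k-s}(L)\bigr)\;+\;\varepsilon\, g_{k-s}(M/S).
\end{equation}
If $s\geq r-k+2$, then $s>k$ and $\rk L<k$. All terms on the right vanish, and
so $g_k(M)=0$.

For the converse we use induction on the size of the ground set. Suppose that
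$g_k(M)=0$, and take any series class $S$. Since $2k\leq r$, both summands in
(\ref{grec}) are non-negative by (\ref{chari}). Hence both are zero. There are
three cases.

Suppose $s>k$. Then $h_k(L)=0$, and Lemma~\ref{ears} gives $k>r-s+1$. So $S$
itself is large enough.

Suppose $s\leq k$ and $\varepsilon=1$. Then $g_{k-s}(M/S)=0$. Since $g_0=1$, we
have $1\leq k-s\leq(r-s)/2$. By induction, $M/S$ has a series class with at least
$(r-s)-(k-s)+2=r-k+2$ elements, and this is a series class of $M$.

Suppose $s\leq k$ and $\varepsilon=0$. Put $l=k-s+1$, so that $1\leq l\leq k$ and
$l+k\leq\rk L$. By (\ref{chari}) we have
\[
h_{l-1}(L)\leq h_l(L)\leq h_k(L)=h_{l-1}(L).
\]
Thus $g_l(L)=0$. By induction, $L=M/S$ has a series class with at least
$(r-s+1)-l+2=r-k+2$ elements. Again this is a series class of $M$.
\end{proof}

For $k\leq r/2$, multiplication by an ample class is an injection from
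$H^{2k-2}(Y(A,\theta);\Q)$ into $H^{2k}(Y(A,\theta);\Q)$, by
\cite[Section 7]{HS}. We obtain:

\begin{corollary}
For $1\leq k\leq r/2$, this Lefschetz map is bijective if and only if at least
$r-k+2$ columns of $A$ lie on one line through the origin.
\end{corollary}

For us the point of Theorem~\ref{glbt} is that it allows the $h$-vectors of two
minors to be read off from a single $h$-vector.

\begin{lemma}\label{peel}
Let $M$ be coloop-free of rank $\rho+a$, where $\rho\geq0$ and $a\geq\rho+4$.
Suppose that
\[
h(M)=[a]\,F+q^a\,G
\]
for polynomials $F,G\in\Q[q]$ with $\deg F\leq\rho+1$ and $G\neq0$. Then some
series class of $M$ has an independent subset $S$ with $|S|=a$ such that
$h(M\backslash S)=F$ and $h(M/S)=G$.
\end{lemma}

\begin{proof}
We have $(1-q)h(M)\equiv F \pmod{q^a}$, and so $g_{\rho+2}(M)=0$. Since
$2(\rho+2)\leq\rho+a$, Theorem~\ref{glbt} yields a series class with at least $a$
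elements. Let $S$ consist of $a$ of them. By (\ref{rec}) we also have
$(1-q)h(M)\equiv h(M\backslash S)\pmod{q^a}$. Both $F$ and $h(M\backslash S)$ have
degree at most $\rho+1<a$, so they are equal. Hence $G=\varepsilon\,h(M/S)$, and
$G\neq0$ forces $\varepsilon=1$.
\end{proof}

\section{A Segre variety of $h$-vectors}\label{segre}

For positive integers $a$ and $m$, take a path with $a$ edges and join its two
ends by $m$ further edges, which we call {\em chords}. Let $\Theta(a,m)$ be the
cycle matroid of this graph. It is coloop-free of rank $a$. Applying (\ref{rec})
to the path, we find
\[
h(\Theta(a,m))\;=\;[a]\bigl(1+(m-1)q\bigr)+q^a\;=\;1+m\,q[a].
\]
The planar dual of the graph is a cycle of length $m+1$ in which one edge is
replaced by $a$ parallel edges. We may glue several of these dual graphs at a
vertex and orient the edges arbitrarily. This shows that every direct sum of
matroids $\Theta(a,m)$ is the matroid of a toric quiver variety.

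We call a sequence of integers $a_1,\ldots,a_n$ {\em admissible} if
\[
a_i\;\geq\; a_1+\cdots+a_{i-1}+4\qquad (i=1,\ldots,n).
\]
Fix such a sequence. Put $y_i=q[a_i]$, a polynomial of degree $a_i$, and put
$y_I=\prod_{i\in I}y_i$. For $0\leq j\leq n$ let $V_j\subset\Q[q]$ be the linear
span of the $y_I$ with $I\subseteq\{1,\ldots,j\}$.

\begin{lemma}\label{independent}
The $2^{n+1}$ polynomials $y_I$ and $qy_I$, for $I\subseteq\{1,\ldots,n\}$, are
linearly independent. In particular $V_n\cap qV_n=0$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n\geq1$ a linear relation has the form $F+y_nG=0$,
where $F$ and $G$ are combinations of the $y_I$ and $qy_I$ with $n\notin I$. Since
$\deg F\leq a_1+\cdots+a_{n-1}+1<a_n$, we get $F=G=0$. Now use induction.
\end{proof}

\begin{theorem}\label{rigid}
Let $a_1,\ldots,a_n$ be admissible, and let $M$ be a coloop-free matroid of rank
$r=a_1+\cdots+a_n$. Then $h(M)\in V_n$ if and only if, after deleting its loops,
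$M$ is isomorphic to
\[
\Theta(a_1,m_1)\oplus\cdots\oplus\Theta(a_n,m_n)
\]
for some positive integers $m_1,\ldots,m_n$.
\end{theorem}

\begin{proof}
The direct sum has $h$-polynomial $\prod(1+m_iy_i)$, which lies in $V_n$. We prove
the converse by induction on $n$. For $n=0$ the matroid consists of loops.

Let $n\geq1$, and put $a=a_n$ and $\rho=r-a$. Write $h(M)=u+y_nv$ with
$u,v\in V_{n-1}$. Both $u$ and $v$ have degree at most $\rho$, and $u(0)=1$. The
identity $1=(1-q)[a]+q^a$ gives
\[
h(M)\;=\;[a]\bigl((1-q)u+qv\bigr)+q^a u .
\]
Lemma~\ref{peel} provides an independent set $S$ of size $a$ inside a series
class, with
\begin{equation}\label{minors}
h(M\backslash S)=(1-q)u+qv,\qquad h(M/S)=u .
\end{equation}
The matroid $N=M/S$ is coloop-free of rank $\rho$, and $h(N)\in V_{n-1}$. By
induction, $N$ is the direct sum of some loops and of matroids
$\Theta(a_i,m_i)$ for $i<n$. Let $E_i$ be the ground set of the $i$-th summand.
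We must show that these summands are already summands of $M$.

Put $u_i=\prod_{j<n,\,j\neq i}(1+m_jy_j)$. The circuits $C$ of $N$ are of three
kinds:
\[
\begin{array}{lccl}
 & |C| & h(N/C) & q^{|C|}\,h(N/C)\\[2pt]
\text{a loop} & 1 & u & q\,u\\
\text{two chords in $E_i$} & 2 & [a_i]\,u_i & q\,y_iu_i\\
\text{the path and a chord in $E_i$}\quad & a_i+1 & u_i &
q\,u_i-(1-q)\,y_iu_i .
\end{array}
\]
In the last entry we used $q^{a_i+1}=q-(1-q)y_i$. Let $\gamma$, $\alpha_i$ and
$\beta_i$ be the numbers of unbalanced circuits of these three kinds, and put
\[
w\;=\;\sum_{i<n}\beta_i\,y_iu_i .
\]
Lemma~\ref{circuits} and (\ref{minors}) give
\[
qv\;=\;q\Bigl(\gamma u+\sum_{i<n}\alpha_iy_iu_i+\sum_{i<n}\beta_iu_i\Bigr)-(1-q)w,
\]
or equivalently
\[
w\;=\;q\Bigl(\gamma u+\sum_{i<n}\alpha_iy_iu_i+\sum_{i<n}\beta_iu_i+w-v\Bigr).
\]
The polynomials $u$, $v$, $u_i$, $y_iu_i$ and $w$ all lie in $V_{n-1}$. Hence
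$w\in V_{n-1}\cap qV_{n-1}$, and $w=0$ by Lemma~\ref{independent}. Evaluating at
$q=1$ shows that every $\beta_i$ is zero.

So the path in $E_i$ forms a circuit of $M$ with each of its chords. It follows
that $E'=E_1\cup\cdots\cup E_{n-1}$ has rank at most $\rho$ in $M$. Its complement
$E''$ consists of $S$ and the loops of $N$, and has rank $a$ in $M$. Since
$\rho+a=r$, we conclude that $M=M|E'\oplus M|E''$. In particular $M|E'=N|E'$.

It remains to identify $M|E''$, which has $S$ as a basis. Let
$f\in E''\backslash S$ be an element which is not a loop of $M$. Its fundamental
circuit meets $S$, and so it equals $S\cup\{f\}$. Such an $f$ exists because $M$
has no coloops. If $f'$ is another one, then circuit elimination gives a circuit
in $S\cup\{f,f'\}$ which omits an element of $S$. This circuit omits all of $S$,
so $f$ and $f'$ are parallel. Hence $M|E''$ is the direct sum of some loops and
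$\Theta(a,m_n)$ with $m_n\geq1$.
\end{proof}

By Lemma~\ref{independent}, each $h\in V_n$ has a unique expansion
$h=\sum_I c_I(h)\,y_I$. Note that $c_\emptyset(h)=h_0$.

\begin{corollary}\label{points}
Let $r=a_1+\cdots+a_n$ and $\QQ_r\subseteq\HH\subseteq\HH_r$. Then $\HH\cap V_n$
consists precisely of the points with coordinates $c_I=\prod_{i\in I}m_i$, where
$(m_1,\ldots,m_n)$ runs over all vectors of positive integers.
\end{corollary}

\section{Inequalities for Betti numbers}\label{inequalities}

We use the solution of Hilbert's tenth problem in the following quantitative
form, due to Jones \cite{Jo}. For every recursively enumerable set
$K$ of positive integers there is a polynomial $P\in\Z[t,x_1,\ldots,x_{58}]$, of
degree at most four in the $x_i$, such that $t\in K$ if and only if $P(t,x)=0$
has a solution in positive integers. (A shift of the unknowns passes between
positive and non-negative solutions.)

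\begin{proof}[Proof of Theorem~\ref{main}, parts 1--3]
1. Put $n=\nu\delta$. Let $a_i=2^{i+1}$ for $i<n$, and let $a_n=r-(2^{n+1}-4)$.
This sequence has sum $r$, and it is admissible because $r\geq2^{n+2}-4$. We
relabel the indices $1,\ldots,n$ as pairs $(i,j)$ with $1\leq i\leq\nu$ and
$1\leq j\leq\delta$.

To a monomial $x_{i_1}\cdots x_{i_e}$, with $i_1\leq\cdots\leq i_e$ and
$0\leq e\leq\delta$, we attach the coordinate $c_I$ on $V_n$ with
$I=\{(i_1,1),\ldots,(i_e,e)\}$. Extending linearly, each polynomial $P$ of our
system becomes a linear form $\widetilde P$ on $V_n$. Let $U\subseteq V_n$ be
defined by the equations $\widetilde P=0$ together with
\[
c_{\{(i,1)\}}=c_{\{(i,2)\}}=\cdots=c_{\{(i,\delta)\}}\qquad(i=1,\ldots,\nu).
\]
Consider the point of $\HH\cap V_n$ with parameters $m_{(i,j)}$, as in
Corollary~\ref{points}. The displayed equations say that $m_{(i,j)}=x_i$ does not
depend on $j$. In that case $\widetilde P$ takes the value $P(x_1,\ldots,x_\nu)$.
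Hence $(c_{\{(1,1)\}},\ldots,c_{\{(\nu,1)\}})$ is the desired map.

2. Choose a set $K$ which is recursively enumerable but not decidable, and let
$P$ be its polynomial. We apply part 1 with $\nu=58$ and $\delta=4$, so that
$\nu\delta+2=234$. From $t$ we compute a subspace $U_t\subseteq\Q^{r+1}$ which
meets $\HH$ if and only if $t\in K$. We then compute integer linear forms
$\lambda_1,\ldots,\lambda_l$ whose common kernel is $U_t$. Every $h\in\HH$ is an
integer vector with $h_0=1$. Therefore the inequality
\begin{equation}\label{quadratic}
\lambda_1(h)^2+\cdots+\lambda_l(h)^2\;\geq\;h_0^2
\end{equation}
fails at $h\in\HH$ exactly when $h\in U_t$. It holds on all of $\HH$ if and only
if $t\notin K$.

3. We claim that a linear form is non-negative on $\HH$ if and only if it is
non-negative on the finitely many ears of degree $r$. The condition is
sufficient by Lemma~\ref{ears}. To see that it is necessary, consider an ear
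$q^j[w_1]\cdots[w_l]$. The direct sum of the matroids $\Theta(w_i-1,1)$ and $j$
copies of $\Theta(1,m)$ shows that $(1+mq)^j[w_1]\cdots[w_l]$ lies in $\QQ_r$.
Divide by $m^j$ and let $m$ tend to infinity.
\end{proof}

\begin{corollary}
Let $r\geq2^{234}$. The set of integer quadratic forms which are non-negative
on $\HH_r$ is not recursively enumerable. Hence no sound, recursively
axiomatized theory proves all of these inequalities. The same holds for $\QQ_r$.
\end{corollary}

\begin{proof}
The forms which take a negative value can be enumerated by running through all
matroids, or through all quivers. An enumeration of the remaining forms would
contradict part 2 of Theorem~\ref{main}.
\end{proof}

The matroids in Theorem~\ref{rigid} are direct sums, and they usually have
parallel elements. Excluding these features does not remove the difficulty.

\begin{corollary}\label{connected}
Fix $r\geq2^{235}$. Consider any class of coloop-free matroids of rank $r$ which
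contains one of the following two families:
\begin{enumerate}
\item the cycle matroids of rank $r$ of $2$-connected planar graphs,
\item the simple connected matroids of rank $r$ which are representable over $\Q$.
\end{enumerate}
Then no algorithm decides whether a quadratic inequality holds for all
$h$-vectors of that class.
\end{corollary}

\begin{proof}
Put $\rho=2^{234}-4$ and $a=r-\rho\geq\rho+4$. Let $a_1,\ldots,a_n$ and
$U_t\subseteq\Q^{\rho+1}$ be as in the proof above, constructed for rank $\rho$.
Define the linear space
\[
W_t=\bigl\{\,[a]F+q^aG\;:\;\deg F\leq\rho+1,\ G\in U_t,\ G(0)=F(0)\,\bigr\}
\subseteq\Q^{r+1}.
\]
By the argument with (\ref{quadratic}), it suffices to show that $W_t$ contains
an $h$-vector of the class if and only if $t\in K$. If $h(M)\in W_t$ then
$G(0)=1$. Lemma~\ref{peel} gives $G\in\HH_\rho\cap U_t$, and so $t\in K$.

Conversely, if $t\in K$ then $h(N)\in U_t$ for some
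$N=\bigoplus\Theta(a_i,m_i)$. By (\ref{rec}), it is enough to find in each family a
matroid $M$ with $M/S=N$, where $S$ is an independent set of size $a$ inside a
series class.

For the first family, join two vertices $v$ and $v'$ by a path $S$ with $a$
edges. For each $i$ add a vertex which is joined to $v$ by a path with $a_i$
edges and to $v'$ by $m_i$ parallel edges.

For the second family, represent $N$ by a rational matrix with $\rho$ rows.
Append a generic row, and then a unit column $e$ supported in that row. Every
circuit $C$ of $N$ becomes independent, and $C\cup\{e\}$ becomes a circuit. Since
$N$ has no loops or coloops, the new matroid is simple and connected. Now
replace $e$ by a set $S$ of $a$ elements in series.
\end{proof}

\begin{remark}
In fixed rank, the $h$-vector and the $f$-vector of the independence complex
differ by an invertible integer linear map. So all these statements hold equally
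for the numbers of independent sets. We have not tried to minimize the bound
$2^{234}$. Our proof needs long series classes, and it says nothing about
$3$-connected matroids.
\end{remark}

\section{An example in rank twelve}\label{example}

The smallest admissible pair is $(a_1,a_2)=(4,8)$. Here
\[
y_1=q+\cdots+q^4,\qquad y_2=q+\cdots+q^8,
\]
\[
y_1y_2=q^2+2q^3+3q^4+4(q^5+\cdots+q^9)+3q^{10}+2q^{11}+q^{12}.
\]
The coefficient vector of $1+xy_1+zy_2+py_1y_2$ is (\ref{twelve}). If $p\neq0$,
then a matroid with this $h$-polynomial has rank $12$ once its coloops are
deleted. So Corollary~\ref{points} proves the claim made in the Introduction.

The corresponding quiver consists of two cycles, of lengths $x+1$ and $z+1$,
which share a vertex. One edge of the first cycle has multiplicity four, and one
edge of the second has multiplicity eight. The toric quiver variety has complex
dimension $24$ and Euler characteristic $(1+4x)(1+8z)$. For $x=z=1$ it is
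$T^*\P^4\times T^*\P^8$.

Now take $x=z=2$ and $p=3$. We obtain
\[
(1,\,4,\,7,\,10,\,13,\,14,\,14,\,14,\,14,\,12,\,9,\,6,\,3).
\]
This sequence is log-concave and satisfies (\ref{chari}). Its $g$-vector
$(1,3,3,3,3,1,0)$ satisfies Macaulay's inequalities. It is also a pure
$O$-sequence, since it counts by degree the monomials which divide one of
\[
\xi_1^4\,\eta_1^8,\qquad \xi_1^3\xi_2\,\eta_1^8,\qquad \xi_1^4\,\eta_1^7\eta_2 .
\]
But it is not the $h$-vector of a matroid, because $3\neq2\cdot2$.

\section{Is there a $g$-theorem for matroids?}\label{gtheorem}

The classical characterizations of face numbers have a common form, which we
now make precise.

\begin{definition}
A {\em shadow function} is a computable, non-decreasing, unbounded function
$\varphi:\N\to\N$ with $\varphi(t)/t\to0$. A subset of $\N^e$ is {\em basic} if
it is defined by finitely many affine-linear equations and inequalities with
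integer coefficients, together with finitely many inequalities
$x_i\geq\varphi(x_j)$ involving shadow functions. A set is of {\em Macaulay type}
if it is a finite union of coordinate projections of basic sets.
\end{definition}

For instance, the $g$-theorem describes the $h$-vectors of simplicial
$r$-polytopes by the conditions $h_0=1$ and $h_i=h_{r-i}$, by
$g_i=h_i-h_{i-1}\geq0$ for $1\leq i\leq r/2$, and by $g_{i-1}\geq\partial^i(g_i)$
for $2\leq i\leq r/2$. Macaulay's function $\partial^i(t)$ grows like
$t^{(i-1)/i}$, and it is a shadow function. In the same way, $M$-sequences of
fixed length form a set of Macaulay type, and so do the $f$-vectors of simplicial
complexes of fixed dimension. Congruences and finitely many exceptional vectors
can also be accommodated.

\begin{proposition}\label{tame}
Let $X$ be of Macaulay type, and let $U$ be a rational affine subspace. Then the
Zariski closure of $X\cap U$ is a finite union of affine subspaces. Moreover, an
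algorithm decides for given $U$ whether $X\cap U$ is empty.
\end{proposition}

\begin{proof}
Both assertions pass to finite unions and to projections, so we may assume that
$X$ is basic. We add the equations of $U$ to its linear conditions. By the
theorem of Ginsburg and Spanier \cite{GS}, the set defined by the linear
conditions alone is a computable finite union of sets of the form
\[
\Lambda\;=\;b+\N p_1+\cdots+\N p_l\qquad(b,p_1,\ldots,p_l\in\N^e).
\]
The same is true of the intersection of such a set with a rational half-space.
We treat each $\Lambda$ separately, by induction on the number of inequalities
$x_i\geq\varphi(x_j)$ that remain to be imposed.

Suppose that in one of these inequalities the coordinate $x_i$ is constant on
$\Lambda$. Then on $\Lambda$ the inequality is equivalent to $x_j\leq c$ for a
computable integer $c$. This condition is linear, and induction applies.

Otherwise the vector $p=p_1+\cdots+p_l$ has a positive $i$-th coordinate for each
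of the inequalities. Let $x\in\Lambda$. Since shadow functions are sublinear,
$x+tp$ satisfies all the inequalities for every large integer $t$. So the
solution set is non-empty, and its Zariski closure contains every $x\in\Lambda$.
That closure is therefore the affine hull of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 4]
For $r\geq12$ the pair $(4,r-4)$ is admissible. By Corollary~\ref{points}, the set
$\HH\cap V_2$ consists of the points with coordinates $(1,x,z,xz)$, where $x$ and
$z$ are positive integers. Its Zariski closure is an irreducible quadric
surface, which is not a finite union of affine subspaces. By
Proposition~\ref{tame}, the set $\HH$ is not of Macaulay type.
\end{proof}

\end{document}
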